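\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\GN}{G/\mathcal{N}}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mat}{Mat}
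\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Canonical bases without cluster structures]
{Canonical bases without cluster structures\\ \& division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that many of the rings which govern multiplicities in
representation theory are not cluster algebras, for any choice of seed.
All semi-invariant rings of a connected acyclic quiver are cluster
algebras if and only if the quiver is Dynkin or Euclidean. There are
faces of the graded string cone whose canonical basis elements span a
factorial ring with no cluster structure. In types $E_7$ and $E_8$
there are rings of tensor invariants with no graded cluster structure.
The obstructions are a Brauer class and the Rost invariant.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected, simply laced complex group and
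$\mathcal N$ a maximal unipotent subgroup. The dual canonical basis of
$\C[\GN]$ is indexed by the lattice points of the graded string cone.
Genz, Koshevoy and Schumann \cite{GKS} proved that this cone comes
from cluster duality. Up to a lattice isomorphism it is the cone that
Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach to a seed of
$\GN$.

This suggests a general method for counting multiplicities: find a
cluster structure on the ring of invariants which records them, and
tropicalize. Cluster structures have been found for Grassmannians
\cite{Sc}, for invariants of vectors and covectors of $\SL_3$
\cite{FP}, and for triples of complete flags \cite{F1,F3}. Fei has
developed the method for semi-invariant rings of quivers
\cite{F1,F2}, and has recently treated branching problems with the
more flexible Laurent phenomenon algebras \cite{F4}. It is natural to
ask whether the first step can always be carried out. The basic
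necessary conditions give no obstruction, since semi-invariant rings
are finitely generated, factorial and unirational. We answer this
question. Throughout, frozen variables need not be inverted.

\begin{theorema}\label{thmA}
Let $Q$ be a connected acyclic quiver. The semi-invariant ring
$\SI(Q,\beta)$ is a cluster algebra for every dimension vector $\beta$
if and only if $Q$ is a Dynkin or Euclidean quiver. The same holds for
upper cluster algebras, generalized cluster algebras and Laurent
phenomenon algebras.
\end{theorema}

In each of these theories a seed gives a \emph{Laurent chart} of the
ring $R$, that is, algebraically independent elements
$x_1,\dots,x_d\in R$ with $R\subset\C[x_1^{\pm1},\dots,x_d^{\pm1}]$.
We deduce Theorem \ref{thmA} from the following result, which excludes
even a single chart.

\begin{theorema}\label{thmB}
Let $\beta$ be a Schur root of an acyclic quiver $Q$ with
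$\langle\beta,\beta\rangle<0$. Let $n$ be the greatest common divisor
of the entries of $\beta$.
\begin{enumerate}
\item If $n\ge3$, then $\SI(Q,\beta)$ has no Laurent chart consisting
of polynomials with real coefficients.
\item If $n$ is not squarefree, then $\SI(Q,\beta)$ has no Laurent
chart at all.
\end{enumerate}
\end{theorema}

The bounds $n\ge3$ and $\langle\beta,\beta\rangle<0$ are sharp
(Section \ref{sec:sharp}). The theorem applies, for instance, to the
ring $\C[\Mat_n^m]^{\SL_n\times\SL_n}$ of matrix semi-invariants with
$m\ge3$, which records rectangular Kronecker coefficients.

The failure already occurs in rings which have a canonical basis with
a polyhedral parametrization. We call a cluster structure
\emph{graded} if its cluster variables are homogeneous, as is needed
in order to count multiplicities.

\begin{theorema}\label{thmC}
Let $n\ge3$ and $G=\SL_{mn}$. Consider the rings
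\begin{align*}
R^{\mathrm{fl}}&=\bigoplus_{\lambda,\mu,\nu}
\bigl(V(\lambda)^*\otimes V(\mu)^*\otimes V(\nu)^*\bigr)^G
&&(m\ge5),\\
R^{\mathrm{gr}}&=\bigoplus_{l\ge0}
\bigl(V(l\omega_{3n})^*\bigr)^{\SL_n^m}\subset\C[\GN]
&&(m\ge6),
\end{align*}
where $\lambda,\mu,\nu$ run through the dominant weights in the span
of $\omega_n,\omega_{2n},\dots,\omega_{(m-1)n}$. The first ring is
graded by $(\lambda,\mu,\nu)$. The second is graded by $l$ and the
weight of the centralizer of $\SL_n^m$.
\begin{enumerate}
\item Neither ring is a graded cluster algebra or a graded upper
cluster algebra. If $n$ is not squarefree, neither has a Laurent
chart.
\item The ring $R^{\mathrm{gr}}$ is spanned by the dual canonical
basis elements which lie on a face of a graded string cone. No
extended cluster of $\GN$ contains $\dim R^{\mathrm{gr}}$ elements of
$R^{\mathrm{gr}}$.
\end{enumerate}
\end{theorema}

For $n=1$ these two rings are the upper cluster algebra of \cite{F1}
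and the Grassmannian cluster algebra of \cite{Sc}. The phenomenon is
not confined to type $A$.

\begin{theorema}\label{thmD}
Let $V(\omega)$ be the $56$-dimensional representation of $G=E_7$ or
the adjoint representation of $G=E_8$, and let $s>\dim V(\omega)$.
Then the $\Z^s$-graded ring
\[
R_s=\bigoplus_{a_1,\dots,a_s\ge0}
\bigl(V(a_1\omega)^*\otimes\dots\otimes V(a_s\omega)^*\bigr)^G
\]
is neither a graded cluster algebra nor a graded upper cluster
algebra. It has no Laurent chart defined over $\R$.
\end{theorema}

All proofs follow one plan. The generic torsor of the quotient defines
a Galois cohomology class of the fraction field of $R$. We show that
this class is unramified along every divisor of $\Spec R$. On a Laurent
chart it must then be a sum of symbols in the coordinates. Complex
conjugation of the chart changes the sign of such a sum, whereas it
fixes the class of the torsor when the chart is real, or graded in the
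situation of Theorems \ref{thmC} and \ref{thmD}. For Theorem
\ref{thmB}(2) we show that a chart would make every division algebra
of degree $n$ over every extension of $\C$ cyclic. This contradicts a
theorem of Amitsur \cite{Am}.

The ingredients have their own history. Schofield \cite{S2} related
quiver moduli birationally to matrix invariants, and hence to generic
division algebras. The Brauer class of a quiver moduli space was
studied by Reineke and Schr\"oer \cite{RS}. Brauer groups of tori were
computed by Magid \cite{Ma}; see also \cite{GP}. Theorem \ref{thmA} is
modelled on the theorem of Skowro\'nski and Weyman \cite{SW} that the
same quivers are the ones whose semi-invariant rings are all complete
intersections. Its ``if'' part is read off from their work. Note that
we do not disprove rationality of any of these quotients. A Laurent
chart is a stronger requirement, and the proofs use the difference.

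We leave two cases aside. For squarefree $n\geq 3$ we exclude charts
only under the reality or homogeneity conditions stated above. For
$n\le2$ we only give the examples that show sharpness.

\section{Background and Notations}

\subsection{Laurent charts}\label{sec:charts}
Let $R$ be a finitely generated domain over $\C$ with fraction field
$K$. If $\xx=(x_1,\dots,x_d)$ is a Laurent chart of $R$, then
\[
R[x_1^{-1},\dots,x_d^{-1}]=\C[x_1^{\pm1},\dots,x_d^{\pm1}].
\]
Thus $\xx$ identifies $\Gm^d$ with an open subset of $\Spec R$.

\begin{defi}
Let $\tau_\xx$ be the automorphism of $K=\C(x_1,\dots,x_d)$ which fixes
every $x_i$ and restricts to complex conjugation on $\C$. The chart
$\xx$ is
\begin{itemize}
\item \emph{self-conjugate} if $\tau_\xx(R)=R$;
\item \emph{real} if all $x_i$ lie in a given real form of $R$;
\item \emph{homogeneous} if all $x_i$ are homogeneous for a given
grading of $R$.
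\end{itemize}
\end{defi}

Each of our rings has a standard real form, coming from split groups.
We denote the corresponding conjugation of $R$ and $K$ by $c$. A real
chart has $\tau_\xx=c$. For a homogeneous self-conjugate chart,
$\tau_\xx$ preserves every homogeneous component of $R$.

Cluster algebras are of geometric type and taken over $\C$, with any
subset of the frozen variables inverted. By the Laurent phenomenon
\cite{FZ,BFZ}, each extended cluster of a cluster algebra or an upper
cluster algebra is a Laurent chart. It is self-conjugate, because the
exchange relations have integer coefficients and so $\tau_\xx$ fixes
all cluster variables. Extended clusters of generalized cluster
algebras \cite{CS} and of Laurent phenomenon algebras \cite{LP} are
Laurent charts as well. Here the coefficient ring is again a
polynomial ring over $\C$ with some variables inverted.

\subsection{Semi-invariants of quivers}\label{sec:quivers}
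Let $Q$ be an acyclic quiver with vertex set $Q_0$ and Euler form
\[
\langle\gamma,\delta\rangle=\sum_{i\in Q_0}\gamma_i\delta_i
-\sum_{i\to j}\gamma_i\delta_j .
\]
Let $\beta$ be a dimension vector. After deleting vertices we assume
$\beta_i>0$ for all $i$. Let $Y$ be the vector space of
representations of dimension $\beta$. We put
$\GL_\beta=\prod\GL_{\beta_i}$, $\SL_\beta=\prod\SL_{\beta_i}$ and
$\PGL_\beta=\GL_\beta/\Gm$, where $\Gm$ is embedded diagonally. The
ring
\[
R=\SI(Q,\beta)=\C[Y]^{\SL_\beta}=\bigoplus_\sigma R_\sigma
\]
is graded by weights $\sigma\in\Z^{Q_0}$, all of which lie in the
hyperplane $\beta^\perp$. Since $\SL_\beta$ is connected and has no
nontrivial characters, every factor in $\C[Y]$ of a nonzero element of
$R$ lies in $R$. Hence $R$ is factorial, and its prime elements are
prime in $\C[Y]$.

The field $K_0=\C(Y)^{\GL_\beta}$ consists of the quotients of
semi-invariants of equal weight. The fraction field $K$ of $R$ is
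purely transcendental over $K_0$. It is generated by homogeneous
fractions whose weights form a basis of the group of weights.

A point of $Y$ is \emph{$\sigma$-semistable} if some element of
$R_{k\sigma}$ with $k>0$ does not vanish at it. We use the following
results.

\begin{enumerate}
\item[(Q1)] (King \cite{Ki}) The quotient of the $\sigma$-semistable
locus is $M_\sigma=\Proj\bigoplus_kR_{k\sigma}$. A semistable
representation is \emph{stable} unless it has a subrepresentation of
dimension $\gamma\ne0,\beta$ with $\sigma\cdot\gamma=0$. The stable
locus is a $\PGL_\beta$-torsor over a smooth open subset
$M_\sigma^{\mathrm{st}}\subset M_\sigma$; see also \cite{RS}.
\item[(Q2)] (Schofield \cite[Theorem 6.1]{S1}) Suppose that $\beta$ is
a \emph{Schur root}, that is, a general point of $Y$ has only scalar
endomorphisms. Then a general point of $Y$ is $\sigma$-stable for some
$\sigma$.
\end{enumerate}
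Stability of a general point is given by finitely many strict linear
inequalities. So (Q2) holds for all $\sigma$ in a nonempty open cone
of $\beta^\perp$. In particular, the weights of $R$ span $\beta^\perp$
if $\beta$ is a Schur root.

\subsection{Galois cohomology}\label{sec:galois}
Fix $n\ge1$ and a primitive $n$-th root of unity $\zeta\in\C$. For a
field $F\supset\C$ we write
\[
H^e(F)=H^e\bigl(F,\mu_n^{\otimes(e-1)}\bigr).
\]
Thus $H^2(F)$ is the $n$-torsion subgroup of $\Br(F)$. These groups
are functorial for all field homomorphisms, whether $\C$-linear or not.

For $a\in F^*$ let $(a)\in H^1(F,\mu_n)$ be the Kummer class. Let
$\zeta^\vee\in\mu_n^{\otimes(-1)}$ be the generator dual to $\zeta$.
We set
\[
[a_1,\dots,a_e]=(a_1)\cup\dots\cup(a_e)\otimes\zeta^\vee\in H^e(F).
\]
This symbol is multiplicative in each entry. It is alternating because
$-1$ is an $n$-th power. Up to a sign convention, $[a,b]$ is the class
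of the \emph{symbol algebra} of degree $n$, with generators $u,v$ and
relations $u^n=a$, $v^n=b$, $uv=\zeta vu$.

If an automorphism $\tau$ of $F$ restricts to complex conjugation on
$\C$, then it inverts $\zeta$. Therefore
\begin{equation}\label{eq:sign}
\tau[a_1,\dots,a_e]=-[\tau a_1,\dots,\tau a_e].
\end{equation}

A class is \emph{unramified} at a discrete valuation if its residue
there vanishes. This holds for the class of an Azumaya algebra over
the valuation ring. If $R$ is a normal domain with fraction field $K$,
a class in $H^e(K)$ is \emph{unramified on $R$} if it is unramified at
every prime of height one. We refer to \cite{GMS} for residues.

\section{Cohomology classes on a Laurent chart}

In this section $R$ is a normal domain with fraction field $K$ and a
Laurent chart $\xx=(x_1,\dots,x_d)$. The first lemma is the classical
description of the cohomology of a torus.

\begin{lem}\label{lem:torus}
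Every class $\xi\in H^e(K)$ which is unramified on $R$ is an integral
linear combination of the symbols $[x_{i_1},\dots,x_{i_e}]$.
\end{lem}

\begin{proof}
We use $\zeta$ to identify all coefficient modules with $\Z/n$. The
class $\xi$ is unramified along every prime divisor of the open subset
$\Gm^d\subset\Spec R$. We show by induction on $d$ that this property
suffices. The cases $d=0$ and $e=0$ are trivial.

By Faddeev's exact sequence \cite[Part I, \S9]{GMS}, for any field
$F\supset\C$ a class over $F(t)$ which is unramified at all closed
points of $\mathbb G_{m,F}$ can be written uniquely as
$\xi_0+\xi_1\cup(t)$, with $\xi_0$ and $\xi_1$ defined over $F$. We
apply this with $F=\C(x_1,\dots,x_{d-1})$ and $t=x_d$.

Let $D$ be a prime divisor of $\Gm^{d-1}$. The residue of $\xi$ along
$D\times\Gm$ is $\partial_D\xi_0\pm\partial_D\xi_1\cup(x_d)$, and it
vanishes. Uniqueness over the field $\C(D)$ gives
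$\partial_D\xi_0=\partial_D\xi_1=0$. So the induction hypothesis
applies to $\xi_0$ and $\xi_1$.
\end{proof}

\begin{cor}\label{cor:sign}
If $\xi\in H^e(K)$ is unramified on $R$ and fixed by $\tau_\xx$, then
$2\xi=0$.
\end{cor}

\begin{proof}
Lemma \ref{lem:torus} and \eqref{eq:sign} give $\tau_\xx\xi=-\xi$.
\end{proof}

\begin{cor}\label{cor:symbol}
Let $\alpha\in\Br(K)$ be unramified on $R$. If $\alpha$ has order $n$
and index $n$, then $\alpha=[a,b]$ for some $a,b\in K^*$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:torus}, the class $\alpha$ is the image of an element
of $\Lambda^2\Z^d$, where $\Z^d$ is the group of Laurent monomials. By
the normal form for alternating integer matrices, this group has a
basis $y_1,\dots,y_d$ such that
\[
\alpha=\sum_{j=1}^lc_j\,[y_{2j-1},y_{2j}],\qquad
c_1\mid c_2\mid\dots\mid c_l .
\]
Put $n_j=n/\gcd(n,c_j)$. The $j$-th summand is represented by a symbol
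algebra of degree $n_j$ with entries $y_{2j-1},y_{2j}$, formed with a
suitable primitive $n_j$-th root of unity.

The tensor product of these algebras is a central localization of a
ring of Laurent polynomials in $d$ variables which commute up to roots
of unity. That ring has no zero divisors, as one sees from leading
terms. So the tensor product is a division algebra, and
$n_1\cdots n_l=n$. Since $n_1\alpha=0$, we have $n_1=n$. Hence $n_j=1$
for $j>1$ and $\alpha=[y_1^{c_1},y_2]$.
\end{proof}

\section{The Brauer class of a semi-invariant ring}\label{sec:brauer}

We keep the notation of Section \ref{sec:quivers}. Let $\beta$ be a
Schur root and $n=\gcd_i\beta_i$.

\subsection{Definition and specializations}
Choose $\sigma$ as in (Q2). The generic fibre of the torsor over
$M_\sigma^{\mathrm{st}}$ is a $\PGL_\beta$-torsor over $K_0$. It does
not depend on $\sigma$, because any two nonempty stable loci meet in a
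dense open subset of $Y$.

\begin{defi}
Let $\alpha\in\Br(K_0)$ be the image of this torsor under the boundary
map of $1\to\Gm\to\GL_\beta\to\PGL_\beta\to1$. We write $\alpha_K$ for
its image in $\Br(K)$.
\end{defi}

For each vertex $i$, the projection $\PGL_\beta\to\PGL_{\beta_i}$
gives an Azumaya algebra of degree $\beta_i$ on
$M_\sigma^{\mathrm{st}}$ whose generic fibre $A_i$ represents $\alpha$.
Concretely, $A_i$ is the algebra of $\GL_\beta$-equivariant rational
maps $Y\dashrightarrow\Mat_{\beta_i}$. Conjugating the coefficients of
such maps is a $c$-semilinear automorphism of $A_i$. We conclude that
\begin{equation}\label{eq:alpha}
\text{the index of $\alpha$ divides $n$,}\qquad c(\alpha)=\alpha .
\end{equation}

\begin{prop}\label{prop:versal}
The class $\alpha_K$ has order $n$ and index $n$. If $n$ is not
squarefree, then $\alpha_K$ is not of the form $[a,b]$.
\end{prop}

\begin{proof}
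The field $K$ is the function field of
$M=M_\sigma^{\mathrm{st}}\times\mathbb A^l$ for some $l$, and
$\alpha_K$ extends to $M$. Let $B$ be a central simple algebra of
degree $n$ over a field $F\supset\C$. We claim that every dense open
subset of $M$ has an $F$-point at which this class specializes to
$[B]$.

Consider the homomorphism $\PGL_n\to\PGL_\beta$ induced by
$g\mapsto(g\otimes1_{\beta_i/n})_i$. It sends the torsor of $B$ to a
$\PGL_\beta$-torsor $E$ over $F$ with boundary class $[B]$. By
Hilbert's Theorem 90, the twist of $Y$ by $E$ is a vector space over
$F$, so its $F$-points are Zariski dense. Its stable locus maps onto
$(M_\sigma^{\mathrm{st}})_F$. Over the image of an $F$-point, the
fibre of the torsor in (Q1) is isomorphic to $E$. This proves the
claim.

A relation $j\alpha_K=0$ or $\alpha_K=[a,b]$ holds on a dense open
subset of $M$, which in the second case we choose so that $a$ and $b$
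are units on it. By the claim, the first relation implies $j[B]=0$ for
every $B$. The second implies that every $B$ is a symbol algebra.

The symbol algebra with entries $t_1,t_2$ over $\C(t_1,t_2)$ has order
$n$. With \eqref{eq:alpha} this proves the first assertion.

Now write $n=p_1\cdots p_r$ as a product of primes. Amitsur \cite{Am}
constructed a division algebra of degree $n$ over
$\C((t_1))\cdots((t_{2r}))$ in which every maximal subfield is Galois
with group $\prod_j\Z/p_j$. A symbol division algebra of degree $n$ has
a maximal subfield with group $\Z/n$. The two groups are not isomorphic
if $n$ is not squarefree.
\end{proof}

\subsection{Absence of ramification}
We call $\sigma\in\beta^\perp$ \emph{generic} if the only dimension
vectors $\gamma\le\beta$ with $\sigma\cdot\gamma=0$ are proportional to
$\beta$. The non-generic weights lie in finitely many hyperplanes of
$\beta^\perp$.

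\begin{lem}\label{lem:codim}
Let $\langle\beta,\beta\rangle<0$ and let $\sigma$ be generic. The
points of $Y$ which are $\sigma$-semistable but not $\sigma$-stable
form a subset of codimension at least $n-1$.
\end{lem}

\begin{proof}
Write $\beta=n\beta_0$. By (Q1), such a point has a subrepresentation
of dimension $\gamma=j\beta_0$ with $0<j<n$. The pairs consisting of a
point of $Y$ and a subrepresentation of dimension $\gamma$ form a
vector bundle over $\prod_i\Gr(\gamma_i,\beta_i)$. Its total space has
dimension
\[
\dim Y+\langle\gamma,\beta-\gamma\rangle
=\dim Y+j(n-j)\langle\beta_0,\beta_0\rangle\le\dim Y-(n-1).\qedhere
\]
\end{proof}

A fixed weight $\sigma$ may have unstable divisors. In the next proof
we therefore choose the weight according to the divisor.

\begin{prop}\label{prop:unram}
If $\langle\beta,\beta\rangle<0$ and $n\ge3$, then $\alpha_K$ is
unramified on $R$.
\end{prop}

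\begin{proof}
Every prime of height one is generated by a prime element $f\in R$.
Let $v$ be its valuation. If $v$ is trivial on $K_0$, then $K_0$ is
contained in the local ring $R_{(f)}$, and $A_i\otimes_{K_0}R_{(f)}$ is
an Azumaya algebra which represents $\alpha_K$.

Suppose that $v$ is nontrivial on $K_0$. Then there are nonzero
semi-invariants $f^pa$ and $f^qb$ of the same weight, with $p\ne q$
and $f\nmid ab$. Factors of homogeneous elements are homogeneous, so
$f$, $a$ and $b$ are homogeneous. The weight of $f$ is a rational
combination of the weights of $a$ and $b$.

Let $S$ be the set of weights of the graded domain $R/fR$. We have
just seen that the weight of $f$ lies in the span of $S$. Every weight
of $R$ is the sum of an element of $S$ and a multiple of the weight of
$f$. Hence $S$ spans $\beta^\perp$. As $S$ is a semigroup, it is not
contained in finitely many hyperplanes of $\beta^\perp$. So there are
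a generic weight $\sigma$ and an element $h\in R_\sigma$ not divisible
by $f$.

The zero set $D\subset Y$ of $f$ is an irreducible hypersurface, and
$h$ does not vanish identically on it. Thus a general point of $D$ is
$\sigma$-semistable. Since $n-1\ge2$, Lemma \ref{lem:codim} shows that
it is $\sigma$-stable.

On the locus $h\ne0$, the quotient map from $Y$ to $M_\sigma$ factors
through $\Spec R[h^{-1}]$. The generic point of $D$ maps to the prime
$(f)$, and from there into $M_\sigma^{\mathrm{st}}$. We obtain a
morphism $\Spec R_{(f)}\to M_\sigma^{\mathrm{st}}$. Pulling back along
it gives an Azumaya algebra over $R_{(f)}$ which represents $\alpha_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In both parts $n\ge3$. By Propositions \ref{prop:versal} and
\ref{prop:unram}, the class $\alpha_K$ is unramified on $R$ and has
order and index $n$.

If $\xx$ is a real chart, then $\tau_\xx=c$ fixes $\alpha_K$ by
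\eqref{eq:alpha}. Corollary \ref{cor:sign} gives $2\alpha_K=0$, a
contradiction. If $\xx$ is any chart, then $\alpha_K=[a,b]$ by
Corollary \ref{cor:symbol}. Proposition \ref{prop:versal} then forces
$n$ to be squarefree.
\end{proof}

\begin{ex}
Let $Q$ have two vertices and $m\ge3$ parallel arrows, and let
$\beta=(n,n)$. Then $\langle\beta,\beta\rangle=(2-m)n^2<0$. The vector
$\beta$ is a Schur root, since only scalars commute with two general
matrices. So $\C[\Mat_n^m]^{\SL_n\times\SL_n}$ has no real chart for
$n\ge3$. The ring of semi-invariants of three $4\times4$ matrices has
no chart at all.
\end{ex}

\section{Partial flags and faces of the string cone}

\subsection{Invariants of partial flags}
Let $J=(J_1,\dots,J_s)$ be a tuple of subsets of $\{1,\dots,N-1\}$,
possibly empty. We put
\[
R(J)=\bigoplus_{\lambda_1,\dots,\lambda_s}
\bigl(V(\lambda_1)^*\otimes\dots\otimes V(\lambda_s)^*\bigr)^{\SL_N},
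\qquad\lambda_i\in\sum_{j\in J_i}\Z_{\ge0}\,\omega_j .
\]
This is the semi-invariant ring of a star-shaped quiver. The central
vertex has dimension $N$. The $i$-th arm is
$\C^{j_1}\to\dots\to\C^{j_r}\to\C^N$, where
$J_i=\{j_1<\dots<j_r\}$. Indeed, by the Cauchy formula, taking
invariants of $\SL_{j_1}\times\dots\times\SL_{j_r}$ turns the
coordinate ring of the arm into $\bigoplus_{\lambda_i}V(\lambda_i)^*$.

The grading by weights of the quiver is the grading by
$(\lambda_1,\dots,\lambda_s)$. The spaces $M_\sigma$ are the GIT
quotients of the product $X_J$ of the flag varieties of types $J_i$.
For the dimension vector $\beta$ of the star we have
\[
1-\langle\beta,\beta\rangle=\dim X_J-\dim\PGL_N .
\]

\begin{defi}
The tuple $J$ is \emph{wild} if a general point of $X_J$ has trivial
stabilizer in $\PGL_N$ and $\dim X_J\ge\dim\PGL_N+2$. We denote by
$n(J)$ the greatest common divisor of $N$ and all elements of the
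sets $J_i$.
\end{defi}

Thus $J$ is wild exactly when $\beta$ is a Schur root with
$\langle\beta,\beta\rangle<0$, and in that case Theorem \ref{thmB}
applies to $R(J)$ with $n=n(J)$. We write $J'\subset J$ if
$J_i'\subset J_i$ for all $i$. If $J'$ is wild, then so is $J$. The
ring $R(J')$ is a sum of homogeneous components of $R(J)$.

\begin{ex}\label{ex:blocks}
Let $1\le k<m$. Consider $k\times m$ arrays of $n\times n$ blocks under
the action of $\GL_{kn}\times\GL_n^m$. A general array can be brought
to the form $(1\,|\,Z)$, where all blocks in the first row and the
first column of $Z$ are identity matrices. The remaining
\[
t=(k-1)(m-k-1)
\]
blocks are determined up to simultaneous conjugation. If $t\ge2$, their
common centralizer consists of scalars, and they depend on
$(t-1)n^2+1\ge2$ moduli. Hence both of the following tuples are wild
for $t\ge2$.
\begin{enumerate}
\item $N=kn$ and $J=(\{n\},\dots,\{n\})$, with $m$ entries.
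\item $N=mn$ and $J=(I,I,\{kn\})$, where $I=\{n,2n,\dots,(m-1)n\}$.
Here we use that two general flags of type $I$ have common stabilizer
$\GL_n^m$.
\end{enumerate}
\end{ex}

\subsection{Graded cluster structures}
The conjugation attached to a cluster structure need not be $c$. To
control it, we recover the Brauer class from the graded ring alone.

\begin{prop}\label{prop:graded}
Let $J'\subset J$, where $J'$ is wild and $n(J)\ge3$. Let
$j\in J_i\setminus J_i'$, and let $a<j<b$ be the neighbours of $j$ in
$J_i'\cup\{0,N\}$. If $2j\ne a+b$, then $R(J)$ has no homogeneous
self-conjugate Laurent chart.
\end{prop}

\begin{proof}
Suppose that $\xx$ is such a chart, and put $\tau=\tau_\xx$. Let $J''$
be obtained from $J'$ by adding $j$ to $J_i'$. Since $\tau$ preserves
every homogeneous component, it acts on $R(J')$, on $R(J'')$, and on
all GIT quotients of $X_{J'}$ and $X_{J''}$.

Choose a weight $\sigma'$ for $J'$ in the open cone given by (Q2). It
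defines an ample line bundle on $X_{J'}$. Let $\sigma''$ be obtained
from $l\sigma'$ by adding $\omega_j$ in the $i$-th place, where
$l\gg0$.

The map $X_{J''}\to X_{J'}$ is the Grassmann bundle
$\Gr(j-a,\mathcal V_b/\mathcal V_a)$, where $\mathcal V_\bullet$ is the
$i$-th tautological flag. By \cite[Theorem 2.1]{Re}, points over stable
points are stable, and points over unstable points are unstable. So
there is a morphism $M_{\sigma''}\to M_{\sigma'}$ which, over the stable
locus, is the quotient of this bundle by $\PGL_N$. The morphism
commutes with $\tau$, because the inclusion of function fields does.

Let $K_0'$ be the function field of $M_{\sigma'}$, and let
$\alpha'\in\Br(K_0')$ be the class attached to $J'$. The generic fibre
$Z$ of the morphism is a form of $\Gr(j-a,b-a)$ over $K_0'$. It is the
twist by the $\PGL_{b-a}$-torsor obtained from
$\mathbb P(\mathcal V_b/\mathcal V_a)$. Scalar matrices act on
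$\mathcal V_b/\mathcal V_a$ with weight one, so this torsor has Brauer
class $\alpha'$.

Since $2(j-a)\ne b-a$, the full automorphism group of $\Gr(j-a,b-a)$ is
$\PGL_{b-a}$ \cite{De}. The isomorphism class of $Z$ therefore
determines the torsor, and with it $\alpha'$. Now $\tau$ acts on $Z$
compatibly with its action on $K_0'$. Hence $Z$ is isomorphic to its
base change along $\tau$, and $\tau\alpha'=\alpha'$.

The image of $\alpha'$ over the fraction field $K$ of $R(J)$ is
$\alpha_K$, as both are represented by the algebra of the central
vertex. So $\tau$ fixes $\alpha_K$. Proposition \ref{prop:unram} and
Corollary \ref{cor:sign} give $2\alpha_K=0$. This contradicts
Proposition \ref{prop:versal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) We have $R^{\mathrm{fl}}=R(I,I,I)$ with $I$ as in Example
\ref{ex:blocks}. The tuple $J'=(I,I,\{3n\})$ is wild, because
$t=2(m-4)\ge2$. Proposition \ref{prop:graded} applies with
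$(a,j,b)=(0,n,3n)$.

By the first fundamental theorem of invariant theory,
\[
R^{\mathrm{gr}}=\C[\Mat_{3n\times mn}]^{\SL_{3n}\times\SL_n^m}
=R(\{n\},\dots,\{n\}),\qquad N=3n,
\]
compatibly with gradings and real forms. Replacing the last set by the
empty set gives a wild tuple $J'$, because $t=2(m-5)\ge2$. Proposition
\ref{prop:graded} again applies with $(a,j,b)=(0,n,3n)$.

The statement for non-squarefree $n$ is Theorem \ref{thmB}(2).

(2) Let $L\subset G$ be the Levi subgroup with derived group $\SL_n^m$,
and let $I_L$ index its simple roots. Choose a reduced word $\ii$ for
the longest element of the Weyl group whose first $\ell$ letters form a
reduced word for the longest element of the Weyl group of $L$. The
lattice points $(\lambda,z)$ of the graded string cone
$\gr\mathcal S_\ii$ index the dual canonical basis of
$\C[\GN]=\bigoplus V(\lambda)^*$; see \cite{Li,GKS}.

The kernel of each Chevalley generator is spanned by a subset of this
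basis \cite{Ka}. Hence the lowest weight vectors for $L$ are spanned by
the elements with $\varepsilon_i=0$ for all $i\in I_L$. These are the
lattice points of the face $z_1=\dots=z_\ell=0$. On this face the linear
forms
\[
\Bigl\langle\lambda-\sum_kz_k\alpha_{i_k},\,\alpha_i^\vee\Bigr\rangle,
\qquad i\in I_L,
\]
are nonnegative, where $\alpha_i$ denotes the $i$-th simple root. They
all vanish exactly on the elements fixed by $\SL_n^m$. The condition
$\lambda\in\Z_{\ge0}\,\omega_{3n}$ cuts out a further face, and this
face indexes a basis of $R^{\mathrm{gr}}$.

Finally, let $\xx$ be an extended cluster of $\GN$ in the sense of
\cite{BFZ}. Its elements are real, and $\C[\GN]$ lies in the ring of
Laurent polynomials in $\xx$. Suppose that
$x_1,\dots,x_d\in R^{\mathrm{gr}}$, where $d=\dim R^{\mathrm{gr}}$.
Every element of $R^{\mathrm{gr}}$ is then algebraic over
$\C(x_1,\dots,x_d)$, so its Laurent expansion involves no other
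variable. Thus $(x_1,\dots,x_d)$ is a real chart of $R^{\mathrm{gr}}$.
This contradicts Theorem \ref{thmB}(1).
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
The condition $\langle\beta,\beta\rangle<0$ in Theorem \ref{thmB}
cannot be replaced by $\langle\beta,\beta\rangle\le0$ with $\beta$ an
arbitrary root. For two parallel arrows and $\beta=(n,n)$, the
semi-invariant ring is the polynomial ring in the coefficients of
$\det(uA+vB)$. The bound $n\ge3$ is sharp as well.

\begin{prop}
Let $1\le k<m$ with $t=(k-1)(m-k-1)\ge2$. The ring
$R=\C[\Mat_{kn\times mn}]^{\SL_{kn}\times\SL_n^m}$ has a real Laurent
chart if and only if $n\le2$.
\end{prop}

\begin{proof}
The condition is necessary by Theorem \ref{thmB} and Example
\ref{ex:blocks}.

The normal form of that example exists on the locus where $m$
semi-invariants are nonzero. These are the determinant $\Delta$ of the
first $kn$ columns, and the products of $\Delta$ with the determinants
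of the blocks in the first row and column of $Z$. This locus is
isomorphic to $(\GL_{kn}\times\GL_n^m)\times^{\GL_n}\Mat_n^t$. So
inverting these semi-invariants turns $R$ into the ring of Laurent
polynomials in them over $\C[\Mat_n^t]^{\GL_n}$. A real chart of
$\C[\Mat_n^t]^{\GL_n}$ therefore gives one of $R$, after clearing
denominators.

For $n=1$ the ring $\C[\Mat_n^t]^{\GL_n}$ is a polynomial ring. For
$n=2$, let $v_1,\dots,v_t$ be the traceless parts of the matrices. Put
$q_{ij}=\operatorname{tr}(v_iv_j)$ and $g=q_{11}q_{22}-q_{12}^2$. The
invariants of the pair $v_1,v_2$ are freely generated by
$q_{11},q_{12},q_{22}$. Where $g\ne0$, the elements $v_1$, $v_2$ and
$v_1v_2-v_2v_1$ form a basis of $\mathfrak{sl}_2$. Since
$q_{22}=(g+q_{12}^2)/q_{11}$, we obtain a real chart from
$q_{11},q_{12},g$, the $t$ traces, and the trace pairings of
$v_3,\dots,v_t$ with this basis.
\end{proof}

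\section{Tensor invariants in types $E_7$ and $E_8$}

\subsection{The Rost invariant}
In this section we take $n=3$ in Section \ref{sec:galois}. Let $G$ be a
split simply connected group of type $E_6$, $E_7$ or $E_8$. The
$3$-primary part of the Rost invariant assigns a class
$r(E)\in H^3(F)$ to each $G$-torsor $E$ over a field $F\supset\C$. As
$G$ is defined over $\Q$, the invariant commutes with all field
homomorphisms. We use the following facts from \cite{GMS}.
\begin{enumerate}
\item[(R1)] If $E$ extends to a discrete valuation ring containing
$\C$, then $r(E)$ is unramified there (Part I, \S11).
\item[(R2)] If a torsor over a smooth irreducible variety has $r=0$ at
the generic point, then it has $r=0$ at every field-valued point
(Part I, \S12).
\item[(R3)] There is an $E_6$-torsor over an extension of $\C$ with
$r\ne0$. The standard inclusions $E_6\subset E_7\subset E_8$ have
Dynkin index one, and so preserve $r$ (Part II).
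\end{enumerate}

\subsection{The generic torsor}
Let $G$ and $\omega$ be as in Theorem \ref{thmD}, and put
$t=\dim V(\omega)$. Let $C\subset V(\omega)$ be the affine cone over the
closed orbit $G/P\subset\mathbb P(V(\omega))$. Then $R_s=\C[C^s]^G$.
The ring $\C[C^s]$ is the Cox ring of $(G/P)^s$ and is factorial. Since
$G$ is connected and has no nontrivial characters, $R_s$ is factorial
too.

Let $s\ge t$. For a subset $I\subset\{1,\dots,s\}$ with $t$ elements,
let $h_I\in R_s$ be the determinant of the vectors indexed by $I$. It
is nonzero because $C$ spans $V(\omega)$. The group $G$ acts with
trivial stabilizers on the affine variety $\{h_I\ne0\}\subset C^s$. By
Luna's slice theorem \cite{Lu}, this variety is a $G$-torsor over
$\Spec R_s[h_I^{-1}]$. Let $E_s$ be its generic fibre, a torsor over the
fraction field $K_s$ of $R_s$. It does not depend on $I$.

\begin{lem}\label{lem:rost}
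For $s>t$ the class $r(E_s)$ is nonzero and unramified on $R_s$.
\end{lem}

\begin{proof}
Each index is omitted by some $I$. A common factor of all $h_I$ thus
has degree zero in every vector, and is constant. Hence every prime of
height one of $R_s$ misses some $h_I$. By (R1), $r(E_s)$ is unramified
on $R_s$.

By (R3) there is a $G$-torsor $E$ over a field $F\supset\C$ which is
induced from $E_6$ and has $r(E)\ne0$. The subgroup $E_6$ fixes the
highest weight vector of $V(\omega)$. So the twist of $C$ by $E$ has a
nonzero $F$-point. The twist of $G$ is a connected linear group, hence
its $F$-points are Zariski dense. As $G$ is transitive on
$C\setminus\{0\}$, the $F$-points of the twist of $C^s$ are Zariski
dense. It follows that $E$ is the fibre of our torsor over some
$F$-point of the smooth locus of $\Spec R_s[h_I^{-1}]$. Now (R2) gives
$r(E_s)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
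Suppose that $\xx$ is a chart of $R_s$ which is either real, or
homogeneous and self-conjugate. Put $\tau=\tau_\xx$. By Lemma
\ref{lem:rost}, the class $r(E_s)$ has order $3$ and is unramified on
$R_s$. By Corollary \ref{cor:sign}, we obtain a contradiction once we
show that $\tau$ fixes it.

If $\xx$ is real, this holds because $E_s$ is defined over the real
form of $K_s$.

In the other case $\tau$ preserves the subring $R_{s-1}$ of elements of
degree zero in the last vector. Since $s-1\ge t$, the torsor $E_{s-1}$
is defined, and $E_s$ is its base change to $K_s$. The graded algebra
$R_s\otimes_{R_{s-1}}K_{s-1}$ is the twist of $\C[C]$ by $E_{s-1}$, and
$\tau$ acts on it semilinearly. Taking $\Proj$, we see that the twists
of $G/P$ by $E_{s-1}$ and by $\tau E_{s-1}$ are isomorphic over
$K_{s-1}$.

The automorphism group of $G/P$ is the adjoint group of $G$ \cite{De}.
So the two torsors induce the same torsor under the adjoint group. The
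centre of $G$ has order at most $2$, and therefore they become
isomorphic over an extension of degree at most $2$. Restriction to such
an extension is injective on classes of order $3$. Thus $\tau$ fixes
$r(E_{s-1})$, and hence $r(E_s)$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that $Q$ is Dynkin or Euclidean. We use the presentation
of $\SI(Q,\beta)$ by generators and relations from \cite{SW}. The ring
is either a polynomial ring or a hypersurface, and the second case
occurs only in types $\tilde D$ and $\tilde E$. There the relation is a
sum of three squarefree monomials in disjoint sets of generators. The
monomials belong to the three non-homogeneous tubes, and the degree of
each is at most the rank of its tube.

One of these tubes has rank $2$. After rescaling the generators, the
ring is therefore either a polynomial ring or of the form
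\[
\C[u,u',y_1,\dots,y_p,z_1,\dots,z_q,w_1,\dots,w_l]\big/
(uu'-y_1\cdots y_p-z_1\cdots z_q).
\]
A polynomial ring is a cluster algebra without mutable variables. The
second ring is a cluster algebra with one mutable variable. Both
coincide with their upper cluster algebras. Both are also generalized
cluster algebras and Laurent phenomenon algebras.

Now suppose that $Q$ is neither Dynkin nor Euclidean. Its symmetrized
Euler form $(\cdot,\cdot)$ is then given by an indecomposable
generalized Cartan matrix of indefinite type. By
\cite[Theorem 4.3]{K2} there is a vector $\gamma$ with positive integer
entries such that $(\gamma,e_i)<0$ for every vertex $i$.

The vector $\beta=4\gamma$ lies in the fundamental region and satisfies
$\langle\beta,\beta\rangle<0$. By Kac's theorem \cite{K1}, every such
vector is a Schur root. The greatest common divisor of its entries is
divisible by $4$. By Theorem \ref{thmB}(2), the ring $\SI(Q,\beta)$ has
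no Laurent chart. By Section \ref{sec:charts} it belongs to none of
the four classes of algebras.
\end{proof}

\begin{rem}
Let $\beta$ be as in Theorem \ref{thmB}, with $n\ge3$ squarefree. The
proofs of Proposition \ref{prop:versal} and Theorem \ref{thmB} show that
a Laurent chart of $\SI(Q,\beta)$ would still force every central
simple algebra of degree $n$, over every extension of $\C$, to be a
symbol algebra.
\end{rem}

\begin{thebibliography}{GHKK}

\bibitem[Am]{Am} S.~A. Amitsur, \emph{On central division algebras},
Israel J. Math. 12 (1972), 408--420.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky,
\emph{Cluster algebras III. Upper bounds and double Bruhat cells},
Duke Math. J. 126 (2005), 1--52.

\bibitem[CS]{CS} L. Chekhov and M. Shapiro, \emph{Teichm\"uller spaces
of Riemann surfaces with orbifold points of arbitrary order and cluster
variables}, Int. Math. Res. Not. (2014), 2746--2772.

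\bibitem[De]{De} M. Demazure, \emph{Automorphismes et d\'eformations
des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem[F1]{F1} J. Fei, \emph{Cluster algebras and semi-invariant
rings I. Triple flags}, Proc. Lond. Math. Soc. 115 (2017), 1--32.

\bibitem[F2]{F2} J. Fei, \emph{Cluster algebras and semi-invariant
rings II. Projections}, Math. Z. 285 (2017), 939--966.

\bibitem[F3]{F3} J. Fei, \emph{Tensor product multiplicities via upper
cluster algebras}, arXiv:1603.02521.

\bibitem[F4]{F4} J. Fei, \emph{Symmetric branching via Laurent
phenomenon algebras}, arXiv:2609.32425.

\bibitem[FP]{FP} S. Fomin and P. Pylyavskyy, \emph{Tensor diagrams and
cluster algebras}, Adv. Math. 300 (2016), 717--787.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I.
Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre,
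\emph{Cohomological invariants in Galois cohomology}, University
Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[GKS]{GKS} V. Genz, G. Koshevoy and B. Schumann,
\emph{Polyhedral parametrizations of canonical bases \& cluster
duality}, Adv. Math. 369 (2020), 107178.

\bibitem[GP]{GP} P. Gille and A. Pianzola, \emph{Isotriviality and
\'etale cohomology of Laurent polynomial rings}, J. Pure Appl. Algebra
212 (2008), 780--800.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich,
\emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31
(2018), 497--608.

\bibitem[K1]{K1} V.~G. Kac, \emph{Infinite root systems,
representations of graphs and invariant theory}, Invent. Math. 56
(1980), 57--92; \emph{II}, J. Algebra 78 (1982), 141--162.

\bibitem[K2]{K2} V.~G. Kac, \emph{Infinite dimensional Lie algebras},
3rd ed., Cambridge Univ. Press, 1990.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{Global crystal bases of quantum
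groups}, Duke Math. J. 69 (1993), 455--485.

\bibitem[Ki]{Ki} A.~D. King, \emph{Moduli of representations of finite
dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Laurent phenomenon
algebras}, Camb. J. Math. 4 (2016), 121--162.

\bibitem[Li]{Li} P. Littelmann, \emph{Cones, crystals, and patterns},
Transform. Groups 3 (1998), 145--179.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math.
France 33 (1973), 81--105.

\bibitem[Ma]{Ma} A.~R. Magid, \emph{Brauer groups of linear algebraic
groups with characters}, Proc. Amer. Math. Soc. 71 (1978), 164--168.

\bibitem[Re]{Re} Z. Reichstein, \emph{Stability and equivariant maps},
Invent. Math. 96 (1989), 349--383.

\bibitem[RS]{RS} M. Reineke and S. Schr\"oer, \emph{Brauer groups for
quiver moduli}, Algebr. Geom. 4 (2017), 452--471.

\bibitem[S1]{S1} A. Schofield, \emph{General representations of
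quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[S2]{S2} A. Schofield, \emph{Birational classification of
moduli spaces of representations of quivers}, Indag. Math. 12 (2001),
407--432.

\bibitem[Sc]{Sc} J.~S. Scott, \emph{Grassmannians and cluster
algebras}, Proc. London Math. Soc. 92 (2006), 345--380.

\bibitem[SW]{SW} A. Skowro\'nski and J. Weyman, \emph{The algebras of
semi-invariants of quivers}, Transform. Groups 5 (2000), 361--402.

\end{thebibliography}

\end{document}
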